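\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\supp}{supp}
\newcommand{\core}{\operatorname{core}_{\mathrm{KS}}}

\title{A Short Proof of the Exact Rank Formula for Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasgow, Kwan, Sah and Sawhney proved that for every constant $c\ne e$, the rank of $\mb G(n,c/n)$ or $\mb G(n,n,c/n)$ is given with high probability by an exact combinatorial formula, involving Karp--Sipser leaf removal and certain cycles in the Karp--Sipser core.

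We give a much shorter proof of this theorem. As in the original argument, we delete some high-degree vertices and restore them one at a time, but we follow only the support of the entire kernel. One generating function shows that this support is either very small or of linear size, at all times simultaneously. We need no classification of minimal kernel vectors and no quadratic Littlewood--Offord theorem, and the bipartite and non-bipartite cases are proved together.
\end{abstract}

\maketitle

\section{Introduction}

Discrete random matrices are usually nonsingular. For matrices with independent entries this goes back to Koml\'os~\cite{Kom67}, and for symmetric matrices to Costello, Tao and Vu~\cite{CTV06}. Thus, for fixed $p\in(0,1)$, the adjacency matrix $A(G)$ of $G\sim\mb G(n,p)$ and the biadjacency matrix $B(G)$ of $G\sim\mb G(n,n,p)$ have full rank over $\mb R$ with probability $1-o(1)$ (\emph{whp}).

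Sparse graphs behave differently, because small configurations such as isolated vertices force linear dependencies. Costello and Vu~\cite{CV08,CV10} showed that such configurations determine the rank when $p$ has order $\log n/n$, and DeMichele, Glasgow and Moreira~\cite{DGM22} reached the range $np\to\infty$. For $p=c/n$, Bordenave, Lelarge and Salez~\cite{BLS11} found the rank up to an error $o(n)$. Vu asked for an exact description in this regime, and Glasgow, Kwan, Sah and Sawhney~\cite{GKSS} supplied one for every $c\ne e$. Our purpose is to give a short proof of their theorem.

\subsection{The exact formula for the rank}
The formula has two ingredients, one accounting for trees and one for cycles.

\begin{definition}[Karp--Sipser leaf removal]
A \emph{leaf removal} deletes a vertex of degree 1 and its neighbour. Apply leaf removals to $G$ for as long as possible. What remains consists of $i(G)$ isolated vertices and a graph $\core(G)$ of minimum degree at least 2, the \emph{Karp--Sipser core}. If $G$ is bipartite with parts $V_1,V_2$, then $i_j(G)$ counts the isolated vertices that remain in $V_j$. The order of the removals affects neither these numbers nor the core~\cite{BG01}.
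\end{definition}

\begin{definition}[Special cycles]
An induced cycle of length divisible by 4 is \emph{special} if one of its two classes of alternate vertices consists of vertices of degree 2. Let $s(G)$ count the special cycles, with those in which both classes qualify (the isolated ones) counted twice. If $G$ is bipartite, let $s_j(G)$ count the special cycles whose class in $V_j$ qualifies.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.7]{GKSS}}]\label{thm:main}
Let $c\ne e$ be a positive constant.
\begin{enumerate}
\item[(A)] For $G\sim\mb G(n,c/n)$, whp $\corank A(G)=i(G)+s(\core(G))$.
\item[(B)] For $G\sim\mb G(n,n,c/n)$, whp
\[\corank B(G)=\max_{j\in\{1,2\}}\big(i_j(G)+s_j(\core(G))\big).\]
\end{enumerate}
\end{theorem}

\subsection{Random graphs of minimum degree two}
Let $\mc K(n,m,2)$ be the uniform distribution on graphs with $n$ labelled vertices, $m$ edges and minimum degree at least 2. Let $\mc K(n_1,n_2,m,2)$ be its bipartite analogue, with parts of sizes $n_1,n_2$. Most of our work goes into the following theorem.

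\begin{theorem}\label{thm:K}
Fix $\eps>0$.
\begin{enumerate}
\item[(A)] If $1+\eps\le m/n\le1/\eps$ and $G\sim\mc K(n,m,2)$, then whp $\rank A(G)=n-s(G)$.
\item[(B)] If $n_1/n_2\to1$, $1+\eps\le m/(n_1+n_2)\le1/\eps$ and $G\sim\mc K(n_1,n_2,m,2)$, then whp
\[\rank B(G)=\min\big(n_1-s_1(G),\,n_2-s_2(G)\big).\]
\end{enumerate}
\end{theorem}

This corresponds to \cite[Theorem~1.12(A1,B1)]{GKSS}, where (B) has the further hypothesis $n_1-n_2\to\infty$. Dropping that hypothesis spares us from proving that the two sides of the Karp--Sipser core have different sizes. We do not revisit the Poisson limit laws for special cycles in \cite{GKSS}, or the critical case $c=e$.

\subsection{Notation}
We treat cases (A) and (B) together. In (B), the \emph{sides} of a graph are its parts $V_1,V_2$, which index the rows and columns of $B(G)$ respectively. In (A), both sides equal the whole vertex set, and we put $B(G)=A(G)$, $i_1=i_2=i$ and $s_1=s_2=s$. For a matrix $B$, write $\ker_1B=\ker B^\intercal$ and $\ker_2B=\ker B$. Both parts of Theorem~\ref{thm:K} then say that whp
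\begin{equation}\label{eq:goal}
\dim\ker_jB(G)\ge s_j(G)\text{ for }j=1,2,\text{ with equality for at least one }j.
\end{equation}

The support of a subspace is the union of the supports of its vectors. It is also the support of a generic vector in the subspace, and its size is at least the dimension. For a vertex set $R$, we write $N(R)$ for the set of vertices with a neighbour in $R$, and $\deg R=\sum_{v\in R}\deg v$ for the \emph{total degree} of $R$. The standard basis vectors are $\mathbf e_u$, and $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

\section{Overview of the paper and proofs}

Theorem~\ref{thm:main} is deduced from Theorem~\ref{thm:K} in Section~\ref{sec:KS}, and Sections~\ref{sec:model}--\ref{sec:count} prove Theorem~\ref{thm:K}. Apart from standard tools, we import two results, both of which are also inputs to \cite{GKSS}: the approximate rank bound of \cite{BLS11}, and the law of large numbers for the supercritical core. No lemma of \cite{GKSS} is assumed.

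\subsection{Rank-boosting}
We keep the plan of \cite{GKSS}, which originates in work of Ferber, Kwan, Sah and Sawhney~\cite{FKSS}. Delete a small linear number of high-degree vertices. By \cite{BLS11}, the corank of what remains is much smaller than the number of deleted vertices. Now restore them one at a time. Whenever there is a kernel vector with large support, the new row is unlikely to be orthogonal to it, so the corank tends to drop.

The obstacle is that the deletion creates vertices of degree 1, and hence many kernel vectors with small support. In \cite{GKSS} these are decomposed into minimal vectors, whose supports are classified and counted for each intermediate graph. The resulting bounds hold only at most times, which calls for a special random walk theorem. The last steps also require a pseudoinverse and a quadratic Littlewood--Offord theorem.

\subsection{The support of the kernel}
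We consider a single set, the support $R$ of the whole kernel. A vertex that is currently present cannot have exactly one neighbour in $R$. This is a statement about the \emph{original} graph, which has minimum degree at least 2, and in which the missing vertices merely form a list of exceptions. So we can do all our counting in the original graph, and one generating function suffices (Lemma~\ref{lem:count}). It shows that, simultaneously for all $t$, when $t$ steps remain the total degree of $R$ is either linear or at most $\max(K,t/10)$, for a constant $K$.

In the first case the corank tends to drop, and in the second it is already at most $\max(K,t/10)$. Hence the second case must occur at some bounded $t$. From then on the kernel does not change, provided that each remaining step increases the rank. This last fact follows from decoupling and linear anticoncentration, using the same counting lemma.

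Sets in which no vertex has exactly one neighbour are the \emph{stopping sets} of coding theory~\cite{DPTRU}. Our generating function extends a standard computation for bipartite graphs (see \cite{OVZ}) to allow symmetry and exceptional vertices. Excluding intermediate sizes for the support of the kernel is also a step in the work of Coja-Oghlan, Cooley, Kang, Lee and Ravelomanana~\cite{CCKLR} on matrices over $\mb F_2$. The use of decoupling for symmetric matrices is due to \cite{CTV06}.

\section{Preliminaries}

We use the Kolmogorov--Rogozin inequality~\cite{Rog61} and the decoupling inequality of \cite{CTV06}, which amounts to two applications of Cauchy--Schwarz.

\begin{lemma}\label{lem:LO}
If $r$ independent real random variables each take no value with probability more than $1-b$, then their sum takes any given value with probability $O((br)^{-1/2})$.
\end{lemma}

\begin{lemma}\label{lem:decouple}
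Let $u,\omega$ be independent random elements, with independent copies $u',\omega'$. For any event $E(u,\omega)$,
\[\Pr[E(u,\omega)]^4\le\Pr[E(u,\omega)\cap E(u',\omega)\cap E(u,\omega')\cap E(u',\omega')].\]
\end{lemma}

The next result combines \cite[Theorem~2]{BLS11}, after the substitution $x\mapsto1-x$, with the convergence of spectral measures in \cite[Section~3]{BLS11}.

\begin{theorem}\label{thm:BLS}
Let $\psi$ be the generating function of a degree distribution with positive mean and finite second moment. Suppose that random graphs $H_n$ converge locally to the Galton--Watson tree with offspring generating function $\psi$ at the root and $\psi'/\psi'(1)$ elsewhere. Then
\[\limsup_{n\to\infty}\mb E\,\frac{\corank A(H_n)}{|V(H_n)|}\le\max_{x\in[0,1]}\Phi_\psi(x),\quad\text{where}\quad \Phi_\psi(x)=\psi(x)+(1-x)\psi'(x)+\psi\Big(1-\frac{\psi'(x)}{\psi'(1)}\Big)-1.\]
\end{theorem}

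This local convergence holds for a configuration model whose degree distribution and mean degree converge to those of $\psi$ \cite[Theorem~4.1]{Hof24}. The same exploration argument applies to a bipartite configuration model with this limit on both sides.

Finally, we record that a kernel with small support can only come from special cycles.

\begin{lemma}\label{lem:tame}
Call a simple graph $H$ of minimum degree at least 2 \emph{$K$-tame} if
\begin{enumerate}
\item[(T1)] the support of $\ker_jB(H)$ has total degree at most $K$, for some $j\in\{1,2\}$;
\item[(T2)] every special cycle has length at most $K$;
\item[(T3)] no set of at most $2K$ vertices spans more edges than it has vertices.
\end{enumerate}
Every $K$-tame graph satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Given a special cycle with a class of degree-2 vertices in $V_j$, alternating $1$ and $-1$ along that class gives a vector in $\ker_jB(H)$. There are $s_j(H)$ such vectors, up to sign. They have disjoint supports, since (T2) and (T3) force special cycles to be vertex-disjoint. This proves the inequalities in \eqref{eq:goal}.

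Now take $j$ as in (T1) and let $R$ be the support of $\ker_jB(H)$. Every vertex of $N(R)$ has at least two neighbours in $R$. So the edges meeting $R$ form a graph of minimum degree at least 2 on $R\cup N(R)$, a set of at most $2K$ vertices. By (T3), this graph is a disjoint union of cycles, and $R\cup N(R)$ spans no other edges. In particular the cycles are induced, and the vertices of $R$ have degree 2 in $H$.

Along such a cycle $c_1,c_2,\dots$, any $w\in\ker_jB(H)$ (extended by zero) satisfies $w(c_{i+2})=-w(c_i)$. If $w(c_i)\ne0$, it follows that the length is divisible by 4 and that the class of $c_i$ lies in $R$. Thus $w$ is a combination of the $s_j(H)$ vectors above.
\end{proof}

\section{Karp--Sipser leaf removal}\label{sec:KS}

We need one fact about the core on each side of $c=e$. The first is due to Karp and Sipser~\cite{KS81} in case (A) (see also \cite{AFP98}), and is part of \cite[Proposition~2.6]{CCKLR} in case (B).

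\begin{lemma}\label{lem:super}
For $c>e$ there are constants $b>0$ and $\mu>2$ such that, in either case of Theorem~\ref{thm:main}, whp $\core(G)$ has $(b+o(1))n$ vertices on each side and average degree $\mu+o(1)$.
\end{lemma}

\begin{lemma}\label{lem:sub}
For $c<e$, in either case of Theorem~\ref{thm:main}, the number of vertices of $\core(G)$ is bounded in probability.
\end{lemma}

Case (A) of Lemma~\ref{lem:sub} comes from the differential equations analysis of Aronson, Frieze and Pittel~\cite{AFP98}, and an adaptation to (B) is sketched in \cite{GKSS}. We give a direct proof of both cases in Appendix~\ref{app:sub}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:K}]
Let $H=\core(G)$. A leaf gives a row or column with a single nonzero entry, so Gaussian elimination shows that a leaf removal preserves the dimensions of both kernels. Hence
\[\corank B(G)=i_j(G)+\dim\ker_jB(H)\qquad(j=1,2),\]
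and it suffices to show that whp $H$ satisfies \eqref{eq:goal}.

Suppose $c>e$. Replacing $H$ by another graph with the same vertex set, the same number of edges and minimum degree at least 2 (bipartite, in case (B)) changes neither the probability of $G$ nor the validity of the leaf removals. So, given its vertex set and number of edges, $H$ has one of the distributions in Theorem~\ref{thm:K}. That theorem applies by Lemma~\ref{lem:super}.

Suppose $c<e$. For fixed $K$, a first moment bound shows that whp $G$ satisfies (T3). If it does, and $H$ has at most $K/2$ vertices, then $H$ has total degree at most $K$ and is $K$-tame. Now apply Lemmas~\ref{lem:sub} and~\ref{lem:tame}.
\end{proof}

\section{Degree-constrained random graphs}\label{sec:model}

Until the appendix we work in the setting of Theorem~\ref{thm:K}. Let $n=|V_1|$, and let $M$ be the total degree of one side, so $M=2m$ in (A) and $M=m$ in (B). Passing to subsequences, we may assume $M/n\to\mu\in(2,\infty)$. Choose $\lambda>0$ so that the truncated Poisson generating function
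\[\phi(x)=\sum_{d\ge2}\pi_dx^d=\frac{e^{\lambda x}-1-\lambda x}{e^\lambda-1-\lambda}\]
has $\phi'(1)=\mu$. Implicit constants may depend on $\lambda$. Put
\begin{equation}\label{eq:ab}
\alpha=\frac{\phi''(0)}\mu=\frac\lambda{e^\lambda-1}<1,\qquad\beta=\frac{\phi''(1)}\mu=\frac{\lambda}{1-e^{-\lambda}}>1,\qquad\text{so that}\quad\alpha\beta=\Big(\frac{\lambda/2}{\sinh(\lambda/2)}\Big)^2<1.
\end{equation}

We use the usual multigraph version of the model. Take $m$ labelled edges, each made of two \emph{half-edges}, called partners. Place the half-edges at vertices, uniformly among all placements that give every vertex degree at least 2. In (B), the first half of each edge goes in $V_1$ and the second in $V_2$. From now on $G$ denotes this multigraph. A half-edge \emph{leads to} the vertex where its partner lies, and the $(u,v)$ entry of $B=B(G)$ counts the half-edges at $u$ that lead to $v$.

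All simple graphs arise from equally many placements, so conditioning on simplicity recovers the distribution in Theorem~\ref{thm:K}. Conditioning on the degrees instead gives the \emph{configuration model}, in which the half-edges at the vertices are paired uniformly at random (across the two sides, in (B)).

\begin{lemma}\label{lem:degrees}
For each side $V_j$, the following hold whp.
\begin{enumerate}
\item[(D1)] For each fixed $d$, there are $(\pi_d+o(1))n$ vertices of degree $d$ in $V_j$.
\item[(D2)] $\sum_{v\in V_j}2^{\deg v}=O(n)$.
\end{enumerate}
Also, any prescribed set $S\subseteq V_j$ whp contains $\pi_d|S|+o(n)$ vertices of degree $d$, and $G$ is simple with probability $\Omega(1)$.
\end{lemma}

\begin{proof}
The degrees on $V_j$ are distributed as independent truncated Poisson variables conditioned to have sum $M$. Choose their parameter, which tends to $\lambda$, to make the expected sum equal to $M$. By the local limit theorem, the conditioning event has probability $\Omega(n^{-1/2})$. Before conditioning, each statistic in question deviates from its mean by $n^{0.9}$ with probability $O(n^{-0.8})$, by Chebyshev's inequality. This proves the assertions about degrees. A configuration model with $\sum_v(\deg v)^2=O(M)$ and maximum degree $o(M)$, bipartite or not, is simple with probability $\Omega(1)$ \cite{Jan14}.
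\end{proof}

Call a degree sequence \emph{typical} if it satisfies (D1) and (D2). Then the maximum degree is $O(\log n)$, and Cauchy--Schwarz gives $\deg R=O(\sqrt{n|R|})$ for every set $R$. Moreover, on each side,
\begin{equation}\label{eq:moments}
\#\{v:\deg v=2\}=(\alpha+o(1))\frac M2,\qquad\sum_v\binom{\deg v}2=(\beta+o(1))\frac M2.
\end{equation}

\section{Boosting the rank}

Let $D$ be a fixed real matrix, and let $W_1,W_2$ be nonempty sets of its rows and columns. Call a vector indexed by the rows ($j=1$) or columns ($j=2$) \emph{$b$-balanced} if it takes no value on more than $(1-b)|W_j|$ elements of $W_j$. Consider
\[D'=\begin{pmatrix}D&x\\y^\intercal&a\end{pmatrix}.\]
Here $a$ is fixed, $x$ is a fixed vector plus at least $r\ge2$ independent terms $\mathbf e_u$ with $u$ uniform in $W_1$, and $y$ has the same form with $W_2$ in place of $W_1$. In case (A) we assume that $D$ is symmetric, $W_1=W_2$ and $x=y$. In case (B) we assume that $x$ and $y$ are independent.

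\begin{lemma}\label{lem:boost}
In both cases, the following hold.
\begin{enumerate}
\item[(a)] If both kernels of $D$ contain $b$-balanced vectors, then $\Pr[\rank D'<\rank D+2]=O_b(r^{-1/2})$.
\item[(b)] Let $\rho$ be the proportion of pairs $(u,u')\in W_1^2$ for which $Dw=\mathbf e_u-\mathbf e_{u'}$ has a solution that is not $b$-balanced. Then $\Pr[\rank D'=\rank D]\le\rho^{1/4}+O_b(r^{-1/8})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), Lemma~\ref{lem:LO} shows that with probability $1-O_b(r^{-1/2})$, neither $x$ nor $y$ is orthogonal to the corresponding balanced kernel vector. Then the new column and the new row each raise the rank.

For (b), given $y$ in the row space and $x$ in the column space of $D$, let $\langle y,x\rangle=y\cdot w$, where $w$ is any solution of $Dw=x$. This is a well-defined bilinear form, symmetric in case (A). The rank is unchanged exactly when $y,x$ lie in these spaces and $\langle y,x\rangle=a$. Write this event as $E(u,\omega)$, where $\mathbf e_u$ is one of the random terms of $x$, and $\omega$ lists all the other random terms of $x$ and $y$.

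Suppose the four events in Lemma~\ref{lem:decouple} all occur. Taking differences, $g=\mathbf e_u-\mathbf e_{u'}$ lies in the column space and $h=y(u,\omega)-y(u,\omega')$ lies in the row space. The alternating sum of the four equations $\langle y,x\rangle=a$ reads $2\langle h,g\rangle=0$ in (A), and $\langle h,g\rangle=0$ in (B). So $Dw=g$ is solvable, and every solution satisfies $h\cdot w=0$.

For each pair $(u,u')$ admitting a solution, fix one. The probability that $(u,u')$ has an unbalanced solution is $\rho$. If the chosen solution $w$ is balanced, then given $u,u',\omega'$, the quantity $h\cdot w$ is a constant plus at least $r-1$ independent uniform samples of $w$ on $W_2$. By Lemma~\ref{lem:LO} it vanishes with probability $O_b(r^{-1/2})$. Hence $\Pr[E]^4\le\rho+O_b(r^{-1/2})$.
\end{proof}

\section{Extracting high-degree vertices}\label{sec:extract}

Fix a large integer $d$ and a constant $0<\sigma\ll1/d$. Let $S_j$ consist of the first $\lfloor\sigma n\rfloor$ vertices of $V_j$, and put $\tau=\sigma\pi_d/2$ and $L=\lfloor\tau n\rfloor$. Whp each $S_j$ has at least $L$ vertices of degree $d$, and we add this to the meaning of ``typical''. Choose uniformly random sequences of distinct degree-$d$ vertices $u_1,\dots,u_L\in S_1$ and $v_1,\dots,v_L\in S_2$, with $u_t=v_t$ in case (A). Given the degrees, this choice is independent of the pairing. Define
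\[T_t=\{u_1,v_1,\dots,u_t,v_t\},\qquad T=T_L,\qquad B_t=B(G-T_t),\qquad Y_t=\min_j\dim\ker_jB_t.\]
\emph{Step $t$} is the passage from $B_t$ to $B_{t-1}$, which restores row $u_t$ and column $v_t$. The steps are taken in the order $L,\dots,1$ and end at $B_0=B$. Note that
\begin{equation}\label{eq:step}
Y_{t-1}=Y_t+1-(\rank B_{t-1}-\rank B_t).
\end{equation}

Let $W_j$ be the set of vertices of $V_j\setminus S_j$ having degree at least 2 in $G-T$, and let $W=W_1\cup W_2$. Then $|V_j\setminus W_j|\le(d+1)\sigma n$. Call a half-edge \emph{free} if it lies in $W$ and leads to $T$. Let $\mc F$ record the vertices $u_t,v_t$ and the positions of all half-edges that are not free. Call step $t$ \emph{poor} if $u_t$ or $v_t$ has fewer than $\sqrt d$ edges to $W$; this is determined by $\mc F$. Part (1) of the next lemma is the resampling idea of \cite{FKSS,GKSS}.

\begin{lemma}\label{lem:extract}\leavevmode
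\begin{enumerate}
\item Given $\mc F$, the free half-edges have independent positions, each uniform in the appropriate $W_j$.
\item Given typical degrees, each step is poor with probability at most $o_{d\to\infty}(1)+O_d(\sqrt\sigma)+o(1)$.
\item Given typical degrees, $\Pr[Y_L>L/10]\le O_d(\sigma)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Moving free half-edges within their sets $W_j$ changes neither $G-T$ nor the degrees in $S_1\cup S_2$, and leaves every degree at least 2. It therefore preserves $\mc F$, and all the resulting outcomes are equally likely.

(2) By \eqref{eq:moments}, the number of half-edges of $v_t$ leading to vertices of degree at least 3 is asymptotically $\operatorname{Bin}(d,1-\alpha)$. Such a vertex lies in $W$ unless it lies in $S_1\cup S_2$ or has two half-edges leading to $T$. By (D2), the expected number of half-edges of $v_t$ leading to these two kinds of vertices is $O(d\sqrt\sigma+d\deg T/n)=O_d(\sqrt\sigma)$. The same holds for $u_t$.

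(3) Given the pairs that involve half-edges at $T$, the graph $G-T$ is a configuration model. Any bounded collection of half-edges outside $T$ lead to $T$ asymptotically independently, each with probability $q=d\tau/\mu$. By Chebyshev's inequality, the degree distribution on each side of $G-T$ converges in probability, together with its mean, to the one with generating function
\[\psi_\tau(x)=\frac{\phi(q+(1-q)x)-\tau\,(q+(1-q)x)^d}{1-\tau}.\]
The expected number of loops and repeated edges is $O(1)$, so we may discard them and apply Theorem~\ref{thm:BLS}. Write $\Phi_\tau=\Phi_{\psi_\tau}$. Since $Y_L\le\corank A(G-T)$, by Markov's inequality it suffices to show that $\max\Phi_\tau=O_d(\tau^2)$.

First take $\tau=0$. Let $f=1-\phi'/\mu$ and $g=f\circ f$. Then $f(0)=1$, $f(1)=0$ and $f'(x)=-\alpha e^{\lambda x}$, and differentiation gives
\[\Phi_0'(x)=\phi''(x)\,(g(x)-x),\qquad g'(x)=\alpha^2e^{\lambda(x+f(x))}.\]
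The function $g(x)-x$ vanishes at $0$ and $1$, with derivative $\alpha\beta-1<0$ at both points. As $x+f(x)$ is strictly concave, $g'$ equals 1 at most twice, so $g(x)-x$ has exactly one zero in $(0,1)$. Hence $\Phi_0$ strictly decreases and then strictly increases. Also $\Phi_0$ vanishes at both endpoints, where its second derivative is negative. So $\Phi_0(x)\le-bz^2$ for some $b>0$, where $z=\min(x,1-x)$.

Next, $\psi_\tau(0)=O_d(\tau^2)$ and $\psi_\tau'(0)=O_d(\tau)$. Thus $\Phi_\tau(1)=\psi_\tau(0)=O_d(\tau^2)$, and Taylor expansion of $\psi_\tau$ at 1 gives $\Phi_\tau(0)=O_d(\tau^2)$. Since $\Phi_\tau(x)$ is smooth in $(\tau,x)$, we have $\Phi_\tau'-\Phi_0'=O_d(\tau)$ on $[0,1]$. Integrating from the nearer endpoint gives
\[\Phi_\tau(x)\le O_d(\tau^2)-bz^2+O_d(\tau z)\le O_d(\tau^2).\qedhere\]
\end{proof}

\section{Following the support of the kernel}\label{sec:walk}

We now prove Theorem~\ref{thm:K}, using one estimate whose proof is postponed to Section~\ref{sec:count}.

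\begin{definition}
Let $X$ be a set of vertices. A set $R$ contained in one side is \emph{$X$-stopping} if no vertex outside $X$ has exactly one half-edge leading to $R$. We say that $R$ \emph{touches} $X$ if $X$ meets $R\cup N(R)$.
\end{definition}

If $Bw$ or $B^\intercal w$ vanishes outside $X$, then $\supp w$ is $X$-stopping. In particular, extending vectors by zero, \emph{the supports of the two kernels of $B_t$ are $T_t$-stopping sets of $G$}.

\begin{lemma}\label{lem:count}
There are $\kappa,C>0$ and $\eta\in(0,1/4)$, depending only on $\lambda$, such that the following holds for large $n$. Condition on a typical degree sequence, fix $X$ and $1\le k\le\eta n$, and put $\xi=C\deg X\cdot\sqrt{k/n}$. The expected number of $X$-stopping sets of total degree $k$ is at most $Ce^{-\kappa k}e^{\xi}$. The expected number of these that touch $X$ is at most $Ce^{-\kappa k}(e^\xi-1)$.
\end{lemma}

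Call a set \emph{small} if its total degree is at most $\eta n$, and \emph{large} otherwise. If $|X|=O(1)$ then $\xi=O(k\log n/\sqrt n)$, so summing over $k$ gives
\begin{equation}\label{eq:touch}
\Pr[\text{some small $X$-stopping set touches }X]=O(\log n/\sqrt n).
\end{equation}
Fix $\gamma>0$ such that, for typical degrees, all sets of at most $\gamma n$ vertices are small. From now on ``balanced'' means $(\gamma/3)$-balanced with respect to $W_1,W_2$.

Given $\delta>0$, choose constants $\sigma\ll1/d\ll1/K\ll\delta$, and let $n$ be large. Call an event \emph{likely} if it has probability at least $1-\delta/10$. We will show that $G$ is simple but not $K$-tame with probability at most $\delta$. Theorem~\ref{thm:K} then follows from Lemma~\ref{lem:tame}, since $G$ is simple with probability $\Omega(1)$.

\begin{claim}\label{cl:gap}
It is likely that, for all $0\le t\le L$, every small $T_t$-stopping set has total degree at most $\max(K,t/10)$.
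\end{claim}

\begin{proof}
A counterexample of total degree $k>K$ is $X$-stopping for $X=T_{\min(10k,L)}$. This set has $\deg X\le2d\sqrt{10kL}$, so $\xi\le2Cd\sqrt{10\tau}\,k\le\kappa k/2$. By Lemma~\ref{lem:count}, the failure probability is at most $\sum_{k>K}Ce^{-\kappa k/2}+o(1)$.
\end{proof}

\begin{claim}\label{cl:balanced}
Suppose the degrees are typical. If $w$ has large support and $B_tw$ has at most two nonzero entries, then $w$ is balanced. The same holds for $B_t^\intercal$.
\end{claim}

\begin{proof}
Suppose $w$ equals $a$ on more than $(1-\gamma/3)|W_2|$ elements of $W_2$. Since $|V_2\setminus W_2|\le\gamma n/2$, the set $R\subseteq V_2$ on which $w\ne a$ has at most $\gamma n$ elements, and so is small. Hence $a\ne0$. But then $(B_tw)_u=a\deg u\ne0$ for every $u\in V_1\setminus(T_t\cup N(R))$, and there are at least $n/2$ such $u$.
\end{proof}

Let $\mc F_t$ record $\mc F$ and the positions of the free half-edges leading to $T\setminus T_t$. This determines $B_t$. By Lemma~\ref{lem:extract}(1), given $\mc F_t$, if step $t$ is not poor then it is an instance of Lemma~\ref{lem:boost} with $D=B_t$ and $r\ge\sqrt d$. We do not condition on the degree sequence when applying that lemma.

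\begin{claim}\label{cl:last}
It is likely that each of the steps $1,\dots,2K$ increases the rank.
\end{claim}

\begin{proof}
Fix $t\le2K$ and suppose the degrees are typical. If $u\ne u'$ and $w$ is an unbalanced solution of $B_tw=\mathbf e_u-\mathbf e_{u'}$, then $\supp w$ is small by Claim~\ref{cl:balanced}. It is also $X$-stopping for $X=T_t\cup\{u,u'\}$, and it touches $X$ because $u$ has a neighbour in it. Summing \eqref{eq:touch} over all pairs $u\ne u'$ in $V_1$, we see that the proportion $\rho$ in Lemma~\ref{lem:boost}(b) has expectation $o(1)$. So step $t$ fails to increase the rank with probability at most $\Pr[\text{step $t$ is poor}]+O(d^{-1/16})+o(1)$. Now use Lemma~\ref{lem:extract}(2) and a union bound.
\end{proof}

Call $t$ \emph{narrow} if at least one of the two kernels of $B_t$ has small support. Call step $t$ \emph{bad} if $t$ is not narrow but $\rank B_{t-1}<\rank B_t+2$.

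\begin{claim}\label{cl:bad}
It is likely that, for all $t\le L$, at most $t/10$ of the steps $1,\dots,t$ are bad.
\end{claim}

\begin{proof}
Call step $t$ \emph{unlucky} if it is not poor, both kernels of $B_t$ contain balanced vectors, and the rank rises by less than 2. For typical degrees, every bad step is poor or unlucky, by Claim~\ref{cl:balanced}.

Whether step $t$ is unlucky is determined by $\mc F_{t-1}$. Given $\mc F_t$, it has probability at most $p=O(d^{-1/4})$, by Lemma~\ref{lem:boost}(a). Thus any $k$ given steps are all unlucky with probability at most $p^k$. The probability that for some $t$ more than $t/20$ of the steps $1,\dots,t$ are unlucky is therefore at most $\sum_{t\ge1}2^tp^{t/20}=o_{d\to\infty}(1)$.

The pairs $(u_t,v_t)$ are in uniformly random order, so the indicators of the poor steps are exchangeable, and their averages over $1,\dots,t$ form a reverse martingale. By Doob's maximal inequality, some average exceeds $1/20$ with probability at most $20\Pr[\text{step 1 is poor}]$. Lemma~\ref{lem:extract}(2) completes the proof.
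\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
With probability at least $1-\delta/2$, the degrees are typical, $Y_L\le L/10$, the conclusions of Claims~\ref{cl:gap}, \ref{cl:last} and~\ref{cl:bad} hold, and (by \eqref{eq:touch}) no small $T_{2K}$-stopping set touches $T_{2K}$. Assume all of this.

Let $t$ be the least index that is narrow or equal to $L$. We claim that $t=0$, so suppose $t\ge1$. We have $Y_t\le\max(K,t/10)$, by Claim~\ref{cl:gap} if $t$ is narrow and by assumption if $t=L$. By \eqref{eq:step}, every step raises $Y$ by at most 1, and each of the steps $t-1,\dots,1$ that is not bad lowers it by 1. Hence
\[0\le Y_0\le(K+t/10)+1-(t-1)+2(t/10),\]
which gives $t\le2K$. In particular $t<L$, so $t$ is narrow.

Choose $j$ such that $\ker_jB_t$ has small support. This support is $T_{2K}$-stopping, so it does not touch $T_{2K}$. The restored row and column therefore do not interfere with it, and $\ker_jB_t\subseteq\ker_jB_{t-1}$. But step $t$ increases the rank, so $\dim\ker_jB_{t-1}\le\dim\ker_jB_t$. The two kernels are thus equal and $t-1$ is narrow, a contradiction. So $0$ is narrow, and Claim~\ref{cl:gap} gives (T1).

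For (T2), the degree-2 class of a special cycle of length $k$ is an $\emptyset$-stopping set of total degree $k$, so Claim~\ref{cl:gap} excludes $K<k\le\eta n$. If $k>\eta n$, then $\lceil\sqrt n\rceil$ consecutive vertices of this class form an $X$-stopping set with $|X|=2$. By Lemma~\ref{lem:count} and a union bound over $X$, this has probability $n^2e^{-\Omega(\sqrt n)}=o(1)$.

Finally, given typical degrees, a fixed graph with $a$ vertices and $b>a$ edges has $O(n^{a-b})=o(1)$ copies in expectation, by (D2). So whp $G$ satisfies (T3) if it is simple.
\end{proof}

\section{Counting stopping sets}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We begin with case (A). For a set $R$ of total degree $k$, let $P$ be the set of its half-edges. We sum over the possibilities for the set $Q$ of their partners. The set $R$ is $X$-stopping exactly when no vertex outside $X$ has precisely one half-edge in $Q$. The pairing must match $P\cap Q$ to itself and $P\setminus Q$ to $Q\setminus P$. Write $|P\cap Q|=2a$ and $|P\setminus Q|=|Q\setminus P|=b$, so that $k=2a+b$. By Stirling's formula, a given $Q$ is the set of partners of $P$ with probability at most
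\begin{equation}\label{eq:pair}
\frac{(2a-1)!!\,b!}{(M-2k)^{a+b}}\le O(k)\,e^{O(k^2/n)}\Big(\frac{2a}{eM}\Big)^a\Big(\frac b{eM}\Big)^b,
\end{equation}
with the conventions $(-1)!!=0^0=1$.

Give weights $x,y,z$ to half-edges in $P\cap Q$, $P\setminus Q$, $Q\setminus P$ respectively. The number of admissible pairs $(R,Q)$ is the coefficient of $x^{2a}y^bz^b$ in $\prod_vF_v$, where for a vertex $v\notin X$ of degree $r$,
\[F_v=\underbrace{(x+y)^r-rxy^{r-1}}_{v\in R}\;+\;\underbrace{(1+z)^r-rz}_{v\notin R}.\]
For $v\in X$ the two subtracted terms are omitted. To count only the pairs in which $R$ touches $X$, replace $\prod_{v\in X}F_v$ by $\prod_{v\in X}F_v-1$. All coefficients are nonnegative, so we can bound the relevant one by evaluating at
\[x^2=\frac{2a}{\alpha M},\qquad y^2=\frac b{\alpha M},\qquad z^2=\frac b{\beta M}.\]
Each of $x,y,z$ is at most $\theta=\sqrt{k/(\alpha M)}$, and $\theta\le1/2$ when $\eta$ is small.

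For $v\in X$ we have $F_v\le2\theta+e^{r\theta}\le e^{2r\theta}$, so $\prod_{v\in X}F_v\le e^\xi$ if $C$ is large. For $v\notin X$, since $r\ge2$,
\[F_v\le1+\mathbf 1_{r=2}\,(x^2+y^2)+\binom r2z^2+(8+2^r)\theta^3.\]
Hence, by \eqref{eq:moments} and (D2),
\[\log\prod_{v\notin X}F_v\le(1+o(1))\frac M2\big(\alpha x^2+\alpha y^2+\beta z^2\big)+O(n\theta^3)=a+b+(o(1)+O(\theta))k.\]
Now divide by $x^{2a}y^bz^b$ and multiply by \eqref{eq:pair}. The powers of $a$, $b$, $e$ and $M$ cancel, leaving
\[O(k)\,\alpha^a(\alpha\beta)^{b/2}\,e^{(o(1)+O(\theta))k}\]
times $e^\xi$, or times $e^\xi-1$ for the touching sets. By \eqref{eq:ab} we have $\alpha^a(\alpha\beta)^{b/2}\le(\alpha\beta)^{k/2}$ and $\alpha\beta<1$. Summing over the at most $k$ values of $a$ and taking $\eta$ small proves the lemma in case (A).

In case (B), $P$ and $Q$ lie on opposite sides, so $a=0$, $x=0$, and \eqref{eq:pair} still holds. A vertex on the side of $R$ has $F_v=1+y^r$. A vertex on the other side has $F_v=(1+z)^r-rz$, with the last term omitted if $v\in X$. The same estimates apply.
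\end{proof}

\appendix
\section{The subcritical Karp--Sipser core}\label{app:sub}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $p=c/n$ and $h(x)=e^{-cx}$. The derivative of $h\circ h$ is $cue^{-u}\le c/e<1$, where $u=ch(x)$. So the iterates of $h\circ h$ converge to the fixed point $x_*$ of $h$. Since $cx_*e^{cx_*}=c<e$, we have
\begin{equation}\label{eq:subcritical}
ce^{-cx_*}=cx_*<1.
\end{equation}
Let $W$ now denote the vertex set of the core. Call a set \emph{stopping} if no vertex has exactly one neighbour in it. Unions of stopping sets are stopping, so for each vertex set $U$ the graph $G-U$ has a largest stopping set $R_U$.

\medskip\noindent\textbf{Step 1: Whp $|W|=o(n)$, and $R_W$ has at least $(x_*-o(1))n$ vertices on each side.}
We use the recursion of Karp and Sipser~\cite{KS81}. In a rooted tree, no vertex is $0$-losing; a vertex is $r$-winning if some child is $r$-losing; and it is $(r+1)$-losing if all its children are $r$-winning. By induction on $r+r'$, no vertex is both $r$-losing and $r'$-winning. The root of a Poisson$(c)$ Galton--Watson tree is $r$-losing with probability $\ell_r$ and $r$-winning with probability $1-h(\ell_r)$, where $\ell_{r+1}=h(h(\ell_r))$. These probabilities tend to $x_*$ and $1-x_*$. The graph $G$ converges locally in probability to this tree. Letting $r\to\infty$ slowly, whp all but $o(n)$ vertices have a tree as their ball of radius $2r$ and are $r$-losing or $r$-winning as its root, and $(x_*+o(1))n$ vertices on each side are $r$-losing.

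For such a root, form the subtree that witnesses its status, keeping all children of each losing vertex and one losing child of each winning vertex. Working upwards, we can delete each winning vertex and its chosen child by a leaf removal. At the end the root is deleted or isolated. So the subtree is disjoint from $W$, and $|W|=o(n)$. If the root is losing, the losing vertices of the subtree form a stopping set: each of their neighbours is a winning vertex with a losing parent and a losing child. Hence every losing root lies in $R_W$.

\medskip\noindent\textbf{Step 2: There are no edges between $W$ and $R_W$.}
Let $(a_1,b_1),(a_2,b_2),\dots$ be the removed pairs, where $a_i$ is the leaf. Then $N(a_i)\subseteq\{b_1,\dots,b_i\}$. The first $b_i$ lying in $R_W$ would be the only neighbour of $a_i$ in $R_W$, so no $b_i$ lies in $R_W$. But every neighbour of $W$ outside $W$ is some $b_i$.

\medskip\noindent\textbf{Step 3: A first moment bound.}
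Fix a small $\eps>0$, and let $\mc E$ be the event that $R_W$ has at least $(x_*-\eps)n$ vertices on each side. For a fixed set $U$ of size $k$, the graph $G[U]$, the graph $G-U$ and the edges between them are independent. By Step 2,
\begin{equation}\label{eq:U}
\Pr[W=U\text{ and }\mc E]\le\Pr[G[U]\text{ has minimum degree at least }2]\cdot e^{-c(x_*-\eps)k}.
\end{equation}
We count the possible graphs $G[U]$ with $k$ vertices and $m=k+j$ edges, where $j\ge0$. In (A), there are at most $n^k/k!$ sets $U$, and at most $2^mm!/\prod_vd_v!$ graphs with given degrees $(d_v)$. In (B), the corresponding bounds are $(2n)^k/k!$ and $m!/\prod_vd_v!$, whose product is no larger. The sum of $1/\prod_vd_v!$ over degree sequences is at most the coefficient of $z^{2m}$ in $(z^2e^z/2)^k$, which is $2^{-k}k^{2j}/(2j)!$. So the probabilities on the right of \eqref{eq:U}, summed over $U$, total at most
\[\sum_{j\ge0}\frac{n^k}{k!}(2p)^{k+j}(k+j)!\,\frac{k^{2j}}{2^k(2j)!}\le c^k\sum_{j\ge0}\binom{k+j}j\frac{(2pk^2)^j}{j!}\le c^k(1+\eps)^ke^{4pk^2/\eps},\]
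where we used $(2j)!\ge j!^2$ and $\binom{k+j}j\le(1+\eps)^{k+j}\eps^{-j}$. For $k\le\eps^2n$ this gives
\[\Pr[|W|=k\text{ and }\mc E]\le\big((1+O(\eps))\,ce^{-cx_*}\big)^k.\]
By \eqref{eq:subcritical}, this decays geometrically in $k$ when $\eps$ is small. By Step 1, whp $\mc E$ holds and $|W|\le\eps^2n$, so $|W|$ is bounded in probability.
\end{proof}

\end{document}
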